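\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\EXT}{\operatorname{EXT}}

\begin{document}

\title{Tight limits on quantum communication assisted by extendible channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extendible channels are a semidefinite relaxation of local operations with one-way classical communication. Kaur, Das, Wilde, and Winter used them to derive upper bounds on non-asymptotic quantum capacity. Here we determine what $k$-extendible assistance achieves. For every state and every channel, with or without adaptivity, we find the optimal fidelity of generating a maximally entangled state of Schmidt rank $M$ to within a factor $1+(k-1)/M$. For fixed $k$ and many copies, we show that this fidelity converges exponentially fast to $1/m+1/M-1/(mM)$, where $m$ is the smaller of $k$ and the order of extendibility of the state or channel. The assisted capacity is therefore zero for antidegradable channels and infinite for all others. When $k$ greatly exceeds the squared dimension of the receiver's system, we use port-based teleportation to prove a new converse, which is asymptotically tight for degradable channels. For the qubit erasure channel with erasure probability $p<1/2$, it gives the optimal rate $1-2p$ and, for errors below $1/2$, the optimal second-order term. We prove that the earlier bounds cannot exclude any rate below $1-p$, for any $k$ and any comparison state.
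\end{abstract}

\maketitle

\textit{Introduction}---Quantum processors and quantum links work with a limited number of noisy systems. A natural benchmark for such a device is the amount of entanglement that $n$ uses of its noise channel can establish at a given error. This quantity is hard to compute, and so one usually bounds it by granting the parties a larger and more tractable set of free operations. The bounds of \cite{TBR,WFD} do so by means of the partial transpose. Kaur, Das, Wilde, and Winter \cite{KDWW,KDWW2} introduced the $k$-extendible channels for the same purpose. They proved one converse bound for parallel protocols and another for adaptive ones, and they found considerable gains for depolarizing and erasure noise at small blocklength.

Their approach has since been extended to other measures, tasks, and constraints \cite{WWW,SW,HSW}. For unassisted codes, strong converse theorems are now available \cite{Kondra,CT,BT}, as is the second-order rate of the erasure channel \cite{Cheng,Wilde}. Those results do not cover extendible assistance. To our knowledge, it has remained open how tight the bounds of \cite{KDWW} are, and what the assisted capacities defined there equal.

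In this paper, we answer these questions for every fixed $k$, and we improve the converse for large $k$. We first construct protocols that match the max-relative entropy bound in the one-shot setting as $M$ grows. We then show that adaptivity never helps, and we find the exact limit of the fidelity for many copies of any state or channel. Finally, we prove a converse that has a better first-order rate than any instance of the earlier bounds for the erasure channel. Complete proofs are in the appendices.

Two earlier works are especially close. Pankowski \textit{et al}.\ \cite{PBHS} found that maps with an extendible Choi state are surprisingly powerful. Their class is larger than the one considered here and can distill entanglement even from product states, so their protocols do not apply. Berta \textit{et al}.\ \cite{BBFS} proved that a closely related hierarchy converges as $k\to\infty$, with an error of order $1/\sqrt{k}$ times a polynomial in the dimensions, including $M$. Our condition on $k$ involves only the dimension of the receiver's input.

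\textit{Resource theory of unextendibility}---All systems are finite dimensional, logarithms are binary unless marked otherwise, $\pi$ denotes a maximally mixed state, and $[k]=\{1,\ldots,k\}$. Given an operator $X_{AB}$, we write $X_i$ for the operator on $AB_1\cdots B_k$ that acts as $X$ on $AB_i$.

A state $\rho_{AB}$ belongs to the set $\EXT_k$ of $k$-extendible states if it is the $AB_1$ marginal of a state on $AB_1\cdots B_k$ that is invariant under permutations of the $B_i$. Every state is $1$-extendible. We call the supremum of such $k$ the \emph{order} $\ell(\rho)$. The order $\ell(\N)$ of a channel $\N_{A\to B}$ is that of its Choi state, so that $\ell(\N)\geq2$ exactly when $\N$ is antidegradable. Every output of $\N^{\otimes n}$ is $\ell(\N)$-extendible, because it is obtained from copies of the Choi state by filtering the reference system.

Let $k\geq2$. Following \cite{KDWW}, a channel $\K_{AB\to A'B'}$ is $k$-extendible if some channel $\widetilde\K$ from $AB_1\cdots B_k$ to $A'B_1'\cdots B_k'$ commutes with permutations of the $k$ receivers and satisfies
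\begin{equation}
\Tr_{B_2'\cdots B_k'}\circ\,\widetilde\K=\K\circ\Tr_{B_2\cdots B_k}.
\label{eq:marg}
\end{equation}
These channels preserve $\EXT_k$ and include all local operations with forward classical communication \cite{KDWW}. They are also $k'$-extendible for $2\leq k'\leq k$.

Let $\Phi_M$ be the maximally entangled state of Schmidt rank $M$. The largest fidelity between $\Phi_M$ and a $k$-extendible state is
\begin{equation}
\varphi_k(M):=\frac1k+\frac1M-\frac1{kM},
\label{eq:phi}
\end{equation}
and an isotropic state attains it \cite[Theorem III.8]{JV}.

\textit{Quantifying unextendibility}---The two measures used in \cite{KDWW} are
\begin{align*}
E_k^{\max}(\rho)&:=\log\min\{\lambda:\rho\leq\lambda\sigma,\ \sigma\in\EXT_k\},\\
E_k^{\varepsilon}(\rho)&:=\inf_{\sigma\in\EXT_k}D_h^\varepsilon(\rho\Vert\sigma).
\end{align*}
Here $2^{-D_h^\varepsilon(\rho\Vert\sigma)}$ is the least value of $\Tr\{\Lambda\sigma\}$ over $0\leq\Lambda\leq I$ with $\Tr\{\Lambda\rho\}\geq1-\varepsilon$. For a channel, $E_k^{\max}(\N)$ is the supremum of $E_k^{\max}(\N(\psi_{RA}))$ over pure inputs.

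Our protocols rest on the dual description of $E_k^{\max}$. Call $\Lambda_{AB}\geq0$ a \emph{$k$-monogamous test} if $\Lambda_1+\cdots+\Lambda_k\leq I$. Such a test can be run for $k$ receivers at once in such a way that at most one of them passes.

\begin{lemma}\label{lem:dual}
The largest value $f_k(\rho)$ of $\Tr\{\Lambda\rho\}$ over $k$-monogamous tests equals $2^{E_k^{\max}(\rho)}/k$.
\end{lemma}

\textit{Information-processing tasks}---Let $F_k(\rho,M)$ be the largest fidelity with $\Phi_M$ that a $k$-extendible channel $\K_{AB\to M_AM_B}$ can produce from $\rho_{AB}$.

For a channel $\N$, write $\bA=A^n$ and $\bB=B^n$. In a \emph{parallel} protocol, Alice prepares a state $\psi_{R\bA}$ and sends $\bA$ through $\N^{\otimes n}$, after which a $k$-extendible channel acts on $R$ and $\bB$. In an \emph{adaptive} protocol, $k$-extendible channels with arbitrary memories act before, between, and after the $n$ uses of $\N$. Let $F_k(\N,n,M)$ be the optimal fidelity over adaptive protocols. An $(n,M,\varepsilon)$ protocol is one with fidelity at least $1-\varepsilon$, and $M^*$ denotes the supremum of the possible $M$. The assisted capacity is the largest asymptotic value of $\frac1n\log M$ compatible with vanishing error.

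The main results of \cite{KDWW} are the bounds
\begin{align}
-\log\varphi_k(M)&\leq\sup_\psi E_k^\varepsilon(\N^{\otimes n}(\psi)),\label{eq:old1}\\
1-\varepsilon&\leq2^{nE_k^{\max}(\N)}\varphi_k(M),\label{eq:old2}
\end{align}
for parallel and adaptive protocols, respectively, together with an analog of \eqref{eq:old1} for states. Our first theorem gives a two-sided estimate.

\begin{theorem}\label{thm:oneshot}
For every state $\rho$, every $k\geq2$, and every $M$,
\begin{equation}
f_k(\rho)\leq F_k(\rho,M)\leq f_k(\rho)\Big(1+\frac{k-1}{M}\Big).
\end{equation}
\end{theorem}

The upper bound is the one-shot form of the argument behind \eqref{eq:old2}, and the lower bound is new. Its protocol runs a monogamous test and hands one share of $\Phi_M$ to the receiver who passes. The chance that a given receiver passes does not depend on the inputs of the others, so \eqref{eq:marg} holds for every $M$.

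\begin{theorem}\label{thm:adaptive}
For every channel $\N$, the final state of any adaptive protocol is also the final state of a parallel protocol with the same $n$ and $k$. Hence, with $f:=2^{E_k^{\max}(\N^{\otimes n})}/k$,
\begin{equation}
f\leq F_k(\N,n,M)\leq f\Big(1+\frac{k-1}{M}\Big).
\label{eq:new}
\end{equation}
\end{theorem}

The reason is that extendible channels cannot signal from Bob to Alice. In \cite{KDWW}, the equivalence of the two kinds of protocol was obtained for covariant channels. Theorem~\ref{thm:adaptive} extends the hypothesis-testing bound \eqref{eq:old1} to adaptive protocols over all channels. Comparing the lower bound in \eqref{eq:new} with \eqref{eq:old2} as $M\to\infty$, and using $f\leq1$, we also find
\begin{equation}
E_k^{\max}(\N^{\otimes n})\leq\min\{nE_k^{\max}(\N),\log k\}.
\label{eq:sub}
\end{equation}
Thus the upper bound in \eqref{eq:new} implies \eqref{eq:old2}, and it is attained as $M\to\infty$.

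\textit{Exact fidelity for many copies}---For fixed $k$ and large $n$, the optimal fidelity depends on the resource only through its order.

\begin{theorem}\label{thm:limit}
Let $\ell=\ell(\rho)$. If $k\leq\ell$, then $F_k(\rho^{\otimes n},M)=\varphi_k(M)$ for all $n$ and $M$. If $\ell<\infty$, there is a constant $c>0$, depending only on $\rho$, such that for all $k>\ell$ and all $n$ and $M$,
\begin{equation}
1-2k^{\ell+1}e^{-cn}\leq\frac{F_k(\rho^{\otimes n},M)}{\varphi_\ell(M)}\leq1.
\end{equation}
The same statements hold for $F_k(\N,n,M)$ with $\ell=\ell(\N)$.
\end{theorem}

The proof turns a witness against $(\ell+1)$-extendibility into a test that $\ell+1$ receivers almost never pass together. The receivers who pass then share an optimal $\ell$-extendible state with Alice. Solving $\varphi_m(M)\geq1-\varepsilon$ for $M$ gives the following consequence.

\begin{corollary}\label{cor}
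Fix $k\geq2$ and $\varepsilon\in(0,1)$, and let $m=\min\{k,\ell\}$ for a given state or channel.

(a) If $\varepsilon>1-1/m$, then $M^*=\infty$ for all large $n$.

(b) If $\varepsilon<1-1/m$, then for all $n$,
\[
M^*\leq\frac{m-1}{m(1-\varepsilon)-1},
\]
and every integer strictly below this value is achievable for all large $n$.
\end{corollary}

In particular, for each fixed $k$, the assisted distillable entanglement is zero for two-extendible states and infinite for all others. The assisted capacity is zero for antidegradable channels and infinite for all others. For $m=2$, part (b) recovers the pretty strong converse $M\leq1/(1-2\varepsilon)$ of \cite{KDWW}, and part (a) shows that its threshold $\varepsilon=1/2$ cannot be raised.

The parallel protocols of \cite{KDWW} require $\psi$ to be an encoding of $\Phi_M$. Our converses include this case. The capacity is infinite there as well, because the protocol of Theorem~\ref{thm:limit} uses copies of the Choi state, and these are available whenever $|A|^n$ divides $M$.

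\textit{A stronger converse for large $k$}---Corollary~\ref{cor} shows that, for a channel that is not antidegradable, a finite bound on the rate requires $k$ to grow with $n$. We now give a converse designed for this regime.

Let $U_{A\to BE}$ be an isometric extension of $\N$. Smith, Smolin, and Winter \cite{SSW} showed that the quantum capacity with symmetric side channels is
\begin{equation}
Q_{\rm ss}(\N)=\sup_{\omega_{A'AG}}\tfrac12\big[I(A'\rangle BG)-I(A'\rangle EG)\big],
\label{eq:ss}
\end{equation}
where the coherent informations are evaluated on $U\omega U^\dag$. They also proved that $Q_{\rm ss}$ is additive and convex, and that it equals the unassisted capacity $Q$ for degradable channels.

\begin{theorem}\label{thm:large}
Let $\eta=|B|^{2n}/\lfloor k/2\rfloor$. Every $(n,M,\varepsilon)$ protocol for $\N_{A\to B}$ assisted by $k$-extendible channels satisfies
\begin{equation}
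(1-2\varepsilon-2\eta)\log M\leq nQ_{\rm ss}(\N)+1.
\end{equation}
If $k/|B|^{2n}\to\infty$, the assisted capacity therefore lies between $Q(\N)$ and $Q_{\rm ss}(\N)$, and it equals $Q(\N)$ for degradable channels.
\end{theorem}

To prove this, we let Alice run the extension $\widetilde\K$ by herself and treat its $k$ inputs as the ports of a port-based teleportation scheme. She sends half of the ports to Bob, who teleports his system into one of them. The argument uses the full condition \eqref{eq:marg}, whereas \eqref{eq:old1} uses only the preservation of $\EXT_k$.

\textit{Limitations on quantum devices}---The qubit depolarizing channel $\mathcal D^p$ applies each of the three Pauli errors with probability $p/3$. For $p<1/2$, Eq.~\eqref{eq:phi} gives $\ell(\mathcal D^p)=\lfloor1/(1-2p)\rfloor$, which fixes the limit in Theorem~\ref{thm:limit}. For $0<p<1/4$ and $k=2$, Appendix~\ref{app:dep} gives the explicit estimate
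\begin{equation}
1-F_2(\mathcal D^p,n,M)\leq\Big[\tfrac12-p+\sqrt{3p(1-p)}\Big]^n
\label{eq:dep}
\end{equation}
for every $M$. At $p=0.15$ and $\varepsilon=0.05$, the parameters used in \cite{KDWW}, the bracket is below $0.97$. Hence $M^*=\infty$ for $n\geq100$. In contrast, when $k/4^n\to\infty$, Theorem~\ref{thm:large} bounds the assisted capacity by $1-4p$. This follows from convexity of $Q_{\rm ss}$ and antidegradability of $\mathcal D^{1/4}$.

The erasure channel with input dimension $d$ replaces its input by an orthogonal flag with probability $p$. For this channel we can locate the value of $k$ at which the assisted capacity becomes finite, and we can compare the old and new converses exactly. Let $z_\varepsilon$ be the $\varepsilon$-quantile of the standard normal distribution.

\begin{theorem}\label{thm:erasure}
Fix $d\geq2$, $p\in(0,1/2)$, and $\varepsilon\in(0,1)$. In (a) and (b), let $k=\lceil d^{\kappa n}\rceil$ with $\kappa>0$ fixed.

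(a) If $\kappa<1-p$, then $M^*=\infty$ for all large $n$. If $\kappa>1-p$, then $\limsup_n\frac1n\log_dM^*\leq1-p$.

(b) If $\kappa>2(1-p)$ and $\varepsilon<1/2$, then
\[
\log_dM^*=n(1-2p)+2z_\varepsilon\sqrt{np(1-p)}+o(\sqrt n).
\]

(c) For each $a\in(0,1-p)$ and all large $n$, both \eqref{eq:old1} and \eqref{eq:old2} are satisfied by $M=\lfloor d^{an}\rfloor$ for every $k\geq2$.
\end{theorem}

By part (c), no choice of $k$ or of the comparison state takes the earlier bounds below the rate $(1-p)\log d$ of \cite{TBR}. Part (b) lowers the rate to $(1-2p)\log d$ and is tight to second order. It follows from the finite-blocklength inequality \eqref{eq:finite} in Appendix~\ref{app:er}. The expansion in (b) is already known for unassisted codes \cite{Cheng,Wilde}; what is new is that it holds with extendible assistance.

\textit{Discussion}---We have determined the power of $k$-extendible assistance for fixed $k$, for all states and channels. The results explain why extendibility bounds can be strong for short codes and yet become vacuous for long ones: once a monogamous test succeeds, the free channels supply unlimited entanglement. For sufficiently large $k$ this effect disappears, and our new converse recovers the unassisted capacity of degradable channels. We do not claim to improve the recent bounds for unassisted codes.

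Several questions remain. For the erasure channel, we have not determined the capacity when $1-p\leq\kappa\leq2(1-p)$, nor the second-order rate when $\varepsilon\geq1/2$. Theorem~\ref{thm:large} is a weak converse, and it would be useful to have a strong one. Finally, the threshold in Theorem~\ref{thm:erasure}(a) is the relative entropy of entanglement of the Choi state, in units of $\log d$. We do not know whether the regularized relative entropy of entanglement gives the threshold in general.

\appendix

\section{Proofs of Lemma~\ref{lem:dual} and Theorem~\ref{thm:oneshot}}

The semidefinite program defining $f_k$ is strictly feasible. Its value therefore equals that of its dual,
\[
\min\Big\{\Tr\{\omega\}:\ \omega_{AB_1\cdots B_k}\geq0,\ \sum_i\omega_{AB_i}\geq\rho\Big\}.
\]
Averaging $\omega$ over permutations changes neither the objective nor the constraint. For symmetric $\omega$ of trace $\lambda/k$, the constraint reads $\lambda\sigma\geq\rho$ with $\sigma\in\EXT_k$, and every such $\sigma$ occurs. This proves Lemma~\ref{lem:dual}.

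The next construction is used twice.

\begin{lemma}\label{lem:ticket}
Let $1\leq m\leq k$ and $0\leq\Lambda_{AB}\leq I$. Suppose that $\{T_S\}$ is a positive operator-valued measure (POVM) on $AB_1\cdots B_k$, indexed by the sets $S\subseteq[k]$ with $|S|\leq m$, such that $\sum_{S\ni i}T_S=\Lambda_i$ for all $i$. Then, for all $\rho$ and $M$,
\[
F_k(\rho,M)\geq\varphi_m(M)\Tr\{\Lambda\rho\}.
\]
\end{lemma}

\textit{Proof.} Let $\sigma$ be the $m$-extendible isotropic state with fidelity $\varphi_m(M)$. Measure $\{T_S\}$. On outcome $S$, give Alice and the receivers in $S$ the corresponding marginal of a symmetric extension of $\sigma$, and give every other receiver the state $\pi$. Alice's marginal is always $\pi$. Thus Alice and receiver $i$ share $\sigma$ if $i\in S$, and $\pi\otimes\pi$ otherwise. On any input $\theta$, their joint output is $\K(\theta_{AB_i})$, where
\[
\K(\tau)=\Tr\{\Lambda\tau\}\,\sigma+\Tr\{(I-\Lambda)\tau\}\,\pi\otimes\pi.
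\]
Now apply a uniformly random permutation to the receivers' inputs and its inverse to their outputs. This makes the channel permutation covariant and leaves these marginals unchanged. Hence $\K$ is $k$-extendible, and its fidelity on $\rho$ is at least $\varphi_m(M)\Tr\{\Lambda\rho\}$. $\square$

For the lower bound in Theorem~\ref{thm:oneshot}, take an optimal monogamous test and apply Lemma~\ref{lem:ticket} with $m=1$, $T_{\{i\}}=\Lambda_i$, and $T_\emptyset=I-\sum_i\Lambda_i$.

For the upper bound, Lemma~\ref{lem:dual} gives $\rho\leq kf_k(\rho)\sigma$ for some $\sigma\in\EXT_k$. Since $\K(\sigma)\in\EXT_k$ for any $k$-extendible $\K$, the fidelity is at most $kf_k(\rho)\varphi_k(M)$. Finally, $k\varphi_k(M)=1+(k-1)/M$. $\square$

\section{Proof of Theorem~\ref{thm:adaptive}}

The argument adapts the decomposition of semicausal operations in \cite{ESW}. Remove the $n$ uses of $\N$ from an adaptive protocol, treating their inputs as outputs of the circuit and their outputs as inputs to it. What remains is a channel $\mathcal T$ from $\bB$ to $\bA M_AM_B$.

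Composing the extensions of the individual steps gives a permutation-covariant channel $\widetilde{\mathcal T}$ with inputs $\bB_1,\ldots,\bB_k$. Applying \eqref{eq:marg} to each step, from the last to the first, shows that $\widetilde{\mathcal T}$ is a $k$-extension of $\mathcal T$.

The $\bA$ marginal of the output of $\widetilde{\mathcal T}$ is therefore $\mathcal L(\theta_{\bB_1})$ for some channel $\mathcal L$. By covariance it also equals $\mathcal L(\theta_{\bB_2})$. Choosing product inputs shows that $\mathcal L$ is constant, say with value $\rho_{\bA}$.

Let $J$ and $\widetilde J$ be the Choi operators of $\mathcal T$ and $\widetilde{\mathcal T}$. Tracing out all outputs of $\widetilde J$ other than $\bA$ leaves $\rho_{\bA}\otimes I$. Let $R$ be a copy of the support of $\rho$. With $\bA$ renamed $R$, define
\[
J^{\K}=\rho^{-1/2}J\rho^{-1/2},\qquad
J^{\widetilde\K}=\rho^{-1/2}\widetilde J\rho^{-1/2}.
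\]
These are Choi operators of channels for which $R$ is an \emph{input}. The covariance and marginal conditions are linear constraints involving only the receivers' systems, so they survive the conjugation. Thus $\K_{R\bB\to M_AM_B}$ is $k$-extendible.

Work in an eigenbasis $\{|j\rangle\}$ of $\rho$, with eigenvalues $\rho_j$, and put $|\psi\rangle=\sum_j\sqrt{\rho_j}\,|j\rangle_R|j\rangle_{\bA}$. If $C$ is the Choi operator of $\N^{\otimes n}$ in this basis, then $\N^{\otimes n}(\psi)=\sqrt\rho\,C\sqrt\rho$. It follows that
\[
\K(\N^{\otimes n}(\psi))=\Tr_{\bA\bB}\{J\,C^{T}\}.
\]
The right side is the link product \cite{CDP} that reinserts the $n$ uses of $\N$ into $\mathcal T$. It is the final state of the adaptive protocol.

Parallel protocols are special adaptive ones, so
\[
F_k(\N,n,M)=\sup_\psi F_k(\N^{\otimes n}(\psi),M).
\]
Theorem~\ref{thm:oneshot} and Lemma~\ref{lem:dual} now give \eqref{eq:new}. $\square$

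\section{Proof of Theorem~\ref{thm:limit}}

Let $m=\min\{k,\ell\}$. The state $\rho^{\otimes n}$ is $m$-extendible, and the assisting channel preserves this property. Hence the fidelity is at most $\varphi_m(M)$. If $k\leq\ell$, this value is attained by discarding the input and preparing an optimal $k$-extendible state. We assume from now on that $k>\ell$.

\textit{The test.} The set $\EXT_{\ell+1}$ is compact and convex and does not contain $\rho$. So there is a Hermitian $W$ with $\Tr\{W\rho\}=1$ and $\Tr\{W\sigma\}\leq-1$ for all $\sigma\in\EXT_{\ell+1}$. Choose informationally complete POVMs $\{P_x\}$ on $A$ and $\{Q_y\}$ on $B$, and expand
\[
W=\sum_{x,y}w(x,y)P_x\otimes Q_y,
\]
with real coefficients $|w(x,y)|\leq w_0$. Measure all $n$ copies with these POVMs, and accept if $\sum_jw(x_j,y_j)\geq0$. Let $\Lambda$ be the acceptance operator, and set $c=1/(2w_0^2)$ and $\delta=e^{-cn}$. Hoeffding's inequality \cite{Hoeffding} gives $\Tr\{\Lambda\rho^{\otimes n}\}\geq1-\delta$.

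This test can be run for all $k$ receivers together, with Alice measuring only once. Let $\Pi_S$ be the POVM element for the event that $S$ is exactly the set of accepted receivers. Then $\sum_{S\ni i}\Pi_S=\Lambda_i$.

\textit{At most $\ell$ receivers pass.} Fix a set $U$ of $\ell+1$ receivers and an arbitrary joint input state, and measure the copies in order. Put
\[
Z_j=\frac1{\ell+1}\sum_{i\in U}w(x_j,y_{ij})\in[-w_0,w_0].
\]
Whatever the earlier outcomes, the average over $i\in U$ of the $AB_i$ marginals of copy $j$ belongs to $\EXT_{\ell+1}$. The conditional mean of $Z_j$ is therefore at most $-1$. If all of $U$ is accepted, then $\sum_jZ_j\geq0$. By the Azuma--Hoeffding inequality, this event has probability at most $\delta$. Since the input was arbitrary, $\sum_{S\supseteq U}\Pi_S\leq\delta I$.

Define $\Delta_i=\sum_{S\ni i,\,|S|>\ell}\Pi_S$. For $s>\ell$ we have $s\leq(\ell+1)\binom{s}{\ell+1}$, and so
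\begin{align*}
\sum_i\Delta_i&=\sum_{|S|>\ell}|S|\,\Pi_S\\
&\leq(\ell+1)\sum_{|U|=\ell+1}\ \sum_{S\supseteq U}\Pi_S\leq\gamma I,
\end{align*}
where $\gamma=k^{\ell+1}\delta$.

\textit{An exactly extendible channel.} Set
\[
T_{\{i\}}=\frac{\Pi_{\{i\}}+\Delta_i}{1+\gamma},\qquad
T_S=\frac{\Pi_S}{1+\gamma}\quad(2\leq|S|\leq\ell).
\]
These operators sum to at most $I$, and we let $T_\emptyset$ be the remainder. For every $i$ they satisfy $\sum_{S\ni i}T_S=\Lambda_i/(1+\gamma)$. Lemma~\ref{lem:ticket} now gives a fidelity of at least
\[
\varphi_\ell(M)\frac{1-\delta}{1+\gamma}\geq\varphi_\ell(M)(1-2\gamma).
\]

For a channel, apply this protocol to $n$ copies of the Choi state. The upper bound follows from Theorem~\ref{thm:adaptive}, since every output of $\N^{\otimes n}$ is $m$-extendible. $\square$

\section{Proof of Theorem~\ref{thm:large}}

We use the following form of port-based teleportation \cite{IH,BK}. Let $\widehat C_1C_1,\ldots,\widehat C_LC_L$ be maximally entangled pairs of local dimension $D$. There is a POVM on an input $C$ and $\widehat C_1\cdots\widehat C_L$, with outcome $i\in[L]$, such that the resulting map $\mathcal P$ from $C$ to the selected port $C_i$ is a depolarizing channel of entanglement fidelity at least $1-(D^2-1)/L$. In particular, $\mathcal P-(1-D^2/L)\operatorname{id}$ is completely positive.

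\begin{lemma}\label{lem:pbt}
Let $\K_{RB\to M_AM_B}$ be $k$-extendible. For $a=1,2$, let $\mathcal V_a$ be an isometric embedding into $B$ of a system $C^{(a)}$ of dimension at most $D$. Put $\eta=D^2/\lfloor k/2\rfloor$. There are a channel $\mathcal S_{R\to M_AG_1G_2}$ and decoders $\mathcal R_a$ from $G_aC^{(a)}$ to $M_B$ with the following property. On every state of $RC^{(a)}$, applying $\mathcal S$ and then $\mathcal R_a$ yields at least $1-\eta$ times the fidelity with $\Phi_M$ that $\K\circ\mathcal V_a$ yields. If $\mathcal V_1=\mathcal V_2$, then $\mathcal S$ is symmetric in $G_1$ and $G_2$.
\end{lemma}

\textit{Proof.} Split the receivers into two groups of size $L=\lfloor k/2\rfloor$. If one receiver is left over, give it a fixed input and discard its output. For each receiver $i$ in group $a$, prepare a maximally entangled pair $\widehat C_iC_i$, and embed $C_i$ into $B_i$ by $\mathcal V_a$. Apply $\widetilde\K$. Let $G_a$ consist of the systems $\widehat C_i$ and the receivers' outputs in group $a$. This defines $\mathcal S$. Its symmetry follows from the covariance of $\widetilde\K$.

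The decoder $\mathcal R_a$ performs the teleportation POVM on $C^{(a)}$ and the $\widehat C_i$ in $G_a$. On outcome $i$, it returns the output of receiver $i$.

The POVM acts on systems that $\widetilde\K$ does not touch, so we may regard it as being performed first. Let $\theta^i$ be the unnormalized state after outcome $i$. By \eqref{eq:marg} and covariance, the final state is $\sum_i\K\circ\mathcal V_a(\theta^i_{RC_i})$. The overall map is thus $\K\circ\mathcal V_a\circ\mathcal P$, which proves the claim. $\square$

By Theorem~\ref{thm:adaptive}, we may assume that the protocol is parallel. We may also assume $\eta\leq1$. Apply Lemma~\ref{lem:pbt} with $C^{(1)}=C^{(2)}=\bB$. The fidelity obtained with $\mathcal R_1$ is some $F'\geq1-\varepsilon-\eta$.

Twirling the final state into isotropic form cannot increase its coherent information, by convexity. An isotropic state of fidelity $F'$ has coherent information at least $(2F'-1)\log M-1$. Data processing then gives
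\[
(2F'-1)\log M-1\leq I(M_A\rangle\bB G_1).
\]
Let $\bE$ be the environment of $\N^{\otimes n}$. Weak monotonicity and the symmetry of $\mathcal S$ give
\[
I(M_A\rangle\bB G_1)\leq-I(M_A\rangle\bE G_2)=-I(M_A\rangle\bE G_1).
\]
Consequently,
\[
I(M_A\rangle\bB G_1)\leq\tfrac12\big[I(M_A\rangle\bB G_1)-I(M_A\rangle\bE G_1)\big].
\]
The channel $\mathcal S$ acts only on $R$, so it can be applied before the transmission. By \eqref{eq:ss} and additivity, the right side is at most $nQ_{\rm ss}(\N)$. $\square$

\section{Proof of Eq.~\eqref{eq:dep}}\label{app:dep}

Our choice of test is guided by the dual program for the unextendible fidelity of \cite{WWW}. Write $p=\sin^2\theta$ with $0<\theta<\pi/6$. Let $Y=y_0\Phi+y_1(I-\Phi)$, where $\Phi$ is the two-qubit maximally entangled state and
\[
y_0=\frac{\cos(\pi/3-\theta)}{\cos\theta},\qquad
y_1=\frac{\sin(\pi/3-\theta)}{\sin\theta}.
\]
Then $y_1\geq1$ and $y_0y_1=\sin(\pi/3+2\theta)/\sin2\theta\geq1$.

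We claim that $Y_1\geq Y_2^{-1}$ on $AB_1B_2$. This space splits into the common kernel of the two maximally entangled projectors and two planes, in each of which their ranges are lines at angle $\pi/3$. On the kernel, the claim is $y_1\geq1$. In each plane, place the two lines at angles $0$ and $\pi/3$. Then $Y_1$ maps the unit vector at angle $\theta$ to the one at angle $\pi/3-\theta$, and $Y_2$ maps it back. So $Y_2Y_1$ has eigenvalues $1$ and $(y_0y_1)^2\geq1$, which proves the claim.

The inequality passes to tensor powers. For $\Lambda=(I+Y^{\otimes n})^{-1}$, we obtain
\[
\Lambda_1\leq\big(I+(Y_2^{\otimes n})^{-1}\big)^{-1}=I-\Lambda_2,
\]
so $\Lambda$ is $2$-monogamous. Since $I-\Lambda\leq Y^{\otimes n}$, it rejects $n$ copies of the Choi state with probability at most
\[
[(1-p)y_0+py_1]^n=\cos^n(\pi/3-2\theta).
\]
This is the right side of \eqref{eq:dep}, and Theorem~\ref{thm:oneshot} completes the proof. $\square$

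\section{Proof of Theorem~\ref{thm:erasure}}\label{app:er}

Let $S\subseteq[n]$ be the set of unerased positions. Its size $X$ is binomial, with probabilities $b(s)=\binom ns(1-p)^sp^{n-s}$. Let $\rho$ be the Choi state.

Fix an integer $x>n/2$. Let $\Pi$ be the projector that reads $S$ from Bob's flags, and accepts if $|S|\geq x$ and every position in $S$ is maximally entangled with Alice's corresponding system. Then $\Tr\{\Pi\rho^{\otimes n}\}=\Pr\{X\geq x\}$.

\begin{lemma}\label{lem:norm}
For every $k$, with $\delta=nd^{n-2x}$,
\[
\Big\Vert\sum_{i=1}^k\Pi_i\Big\Vert^{1/2}\leq\sqrt{1+\delta}+\sqrt{kd^{-x}}.
\]
\end{lemma}

\textit{Proof.} The sum is block diagonal in the receivers' patterns $S_1,\ldots,S_k$. Fix a block, and drop the receivers with $|S_i|<x$. The sum becomes $H=\sum_i\bigotimes_{j\in S_i}\Phi_{ij}$, where $\Phi_{ij}$ is the maximally entangled projector between Alice and receiver $i$ at position $j$.

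We first compare $H$ with a simpler operator. Let $e_0,\ldots,e_k$ be an orthonormal basis of $\mathbb C^{k+1}$, and put
\[
v_i=\sqrt{1/d}\,e_0+\sqrt{1-1/d}\,e_i,
\]
so that $\langle v_i|v_{i'}\rangle=1/d$ for $i\neq i'$. On $(\mathbb C^{k+1})^{\otimes n}$, let $P_i$ act as $|v_i\rangle\langle v_i|$ at the positions in $S_i$ and as the identity elsewhere. Set $\widehat H=\sum_iP_i$.

Expand $H^r$ as a sum over words $w=(i_1,\ldots,i_r)$. At position $j$, retain the letters $i$ with $j\in S_i$, and let $c_j(w)$ count the changes between consecutive retained letters. Each $\Phi_{ij}$ equals $V_iV_i^\dag$ for an isometry $V_i$, and $\Vert V_i^\dag V_{i'}\Vert=1/d$ for $i\neq i'$. The factor at position $j$ therefore has norm at most $d^{-c_j(w)}$.

The corresponding factor in $\widehat H^r$ has expectation $d^{-c_j(w)-1}$ in $e_0$, or expectation $1$ if no letter is retained. Hence
\begin{align*}
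\Vert H\Vert^r&\leq\sum_w\prod_jd^{-c_j(w)}\\
&\leq d^n\langle e_0^{\otimes n}|\widehat H^r|e_0^{\otimes n}\rangle\leq d^n\Vert\widehat H\Vert^r.
\end{align*}
Letting $r\to\infty$ gives $\Vert H\Vert\leq\Vert\widehat H\Vert$.

Next, let $Q_i=(I-|e_i\rangle\langle e_i|)^{\otimes n}$ and $Q_i^\perp=I-Q_i$. The $Q_i$ commute with one another, and $Q_i$ commutes with $P_{i'}$ for $i'\neq i$. Also $\Vert P_iQ_i\Vert^2=d^{-|S_i|}\leq d^{-x}$. For a unit vector $\xi$, the triangle inequality gives
\[
\Big(\sum_i\Vert P_i\xi\Vert^2\Big)^{1/2}\leq\sqrt{kd^{-x}}+\Big\Vert\sum_iQ_i^\perp P_iQ_i^\perp\Big\Vert^{1/2}.
\]
The last sum commutes with every $Q_i$. On a nonzero joint eigenspace of the $Q_i$, let $O$ be the set of $i$ with $Q_i=0$. We have $|O|\leq n$, because a product basis vector contains at most $n$ distinct labels. On this eigenspace, the sum is a compression of $\sum_{i\in O}P_i$.

The norm of $\sum_{i\in O}P_i$ equals that of the block matrix with entries $P_iP_{i'}$. For $i\neq i'$, these entries have norm $d^{-|S_i\cap S_{i'}|}\leq d^{n-2x}$. The norm is therefore at most $1+\delta$. $\square$

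\textit{Parts (a) and (c).} Choose $a'\in(1/2,1-p)$, and put
\[
x=\lceil a'n\rceil,\qquad\Lambda=\frac{\Pi}{(1+1/n)(1+\delta)}.
\]
Then $\Tr\{\Lambda\rho^{\otimes n}\}\to1$. Combining Lemma~\ref{lem:norm} with the inequality $(\sqrt\alpha+\sqrt\beta)^2\leq(1+1/n)\alpha+(1+n)\beta$ gives, for every $k$,
\begin{equation}
\sum_i\Lambda_i\leq(1+nkd^{-x})I.
\label{eq:Lam}
\end{equation}

If $\kappa<1-p$, take $a'>\kappa$. Then $nkd^{-x}\to0$, and rescaling $\Lambda$ shows that $f_k(\rho^{\otimes n})\to1$. Theorem~\ref{thm:oneshot} gives $M^*=\infty$ for large $n$.

If $\kappa>1-p$, choose $\kappa'\in(1-p,\kappa)$ and put $k'=\lceil d^{\kappa'n}\rceil$. For any input, the output conditioned on $S$ is at most $d^{|S|}$ times a separable state, by dephasing Bob's system. A $k'$-monogamous test accepts a separable state with probability at most $1/k'$. Therefore every output satisfies
\[
f_{k'}\leq\mathbb E\min\{1,d^X/k'\}\to0.
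\]
For $M\geq k'$, Theorem~\ref{thm:adaptive} gives $F_k\leq F_{k'}\leq2\sup_\psi f_{k'}\to0$. Thus $M^*<k'$ for large $n$, and letting $\kappa'\downarrow1-p$ completes (a).

For (c), take $a'>a$ and $M=\lfloor d^{an}\rfloor$. For large $n$, Eq.~\eqref{eq:Lam} shows that every $k\geq2$ and every $\sigma\in\EXT_k$ satisfy
\[
\Tr\{\Lambda\sigma\}\leq\frac1k+nd^{-x}\leq\frac1k+\frac1{2M}\leq\varphi_k(M).
\]
Also $\Tr\{\Lambda\rho^{\otimes n}\}\geq1-\varepsilon$, so \eqref{eq:old1} is satisfied. The same test gives $1-\varepsilon\leq2^{E_k^{\max}(\rho^{\otimes n})}\varphi_k(M)$. By \eqref{eq:sub}, this implies \eqref{eq:old2}.

\textit{Part (b).} The lower bound is achieved by unassisted codes; see \cite{Wilde} and the references there. For the converse, we combine Lemma~\ref{lem:pbt} with two ideas from the unassisted setting: an overlap estimate for decoder tests \cite{Kondra,WildeP}, and the pairing of erasure counts in \cite{Cheng}. We give the whole argument.

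By Theorem~\ref{thm:adaptive}, consider a parallel protocol. Let $F_S$ be its fidelity given $S$, and let $\bar F_s$ be the average of $F_S$ over $|S|=s$. Fix an integer $s_+\leq n$, and put $\eta=d^{2s_+}/\lfloor k/2\rfloor$.

Take patterns $S_1$ and $S_2$ of size at most $s_+$. Apply Lemma~\ref{lem:pbt} with $C^{(a)}=A_{S_a}$, embedded into $\bB$ by adding erasure flags. We obtain a single state on $M_AG_1G_2\bA$ from which decoder $a$, acting on $G_aA_{S_a}$, reaches fidelity at least $(1-\eta)F_{S_a}$.

Let $U_a$ be an isometric extension of decoder $a$, and set $K_a=\langle\Phi_M|U_a$. Its fidelity is the expectation of $K_a^\dag K_a$. Since each $K_a$ is a contraction,
\[
\Vert K_1^\dag K_1+K_2^\dag K_2\Vert\leq1+\Vert K_1K_2^\dag\Vert.
\]
Insert an orthonormal basis $\{|y\rangle\}$ of the shared system $A_{S_1\cap S_2}$ between $U_1$ and $U_2^\dag$. The contractions $U_1|y\rangle$ and $\langle y|U_2^\dag$ act on disjoint systems, and neither acts on $M_A$. Each term can therefore be written as a product of these contractions and the operator $\langle\Phi_M|_{M_AM_{B_1}}|\Phi_M\rangle_{M_AM_{B_2}}$, which has norm $1/M$. Hence $\Vert K_1K_2^\dag\Vert\leq d^{|S_1\cap S_2|}/M$, and
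\[
F_{S_1}+F_{S_2}\leq1+d^{|S_1\cap S_2|}/M+2\eta.
\]

Let $u\geq n$ be an integer, and let $u-s_+\leq s<u/2$. Average the last inequality over all pairs with $|S_1|=s$, $|S_2|=u-s$, and $S_1\cup S_2=[n]$. These pairs overlap in $u-n$ positions, so
\[
(1-\bar F_s)+(1-\bar F_{u-s})\geq1-d^{u-n}/M-2\eta.
\]
The sets $\{s,u-s\}$ are disjoint, and $\varepsilon\geq\sum_sb(s)(1-\bar F_s)$. We arrive at the finite-blocklength converse
\begin{multline}
\varepsilon\geq\Big(1-\frac{d^{u-n}}{M}-2\eta\Big)\\
\times\sum_{u-s_+\leq s<u/2}\min\{b(s),b(u-s)\}.
\label{eq:finite}
\end{multline}

To evaluate it, choose $\beta\in(1-p,1)$ with $2\beta<\kappa$, and put $s_+=\lceil\beta n\rceil$. Then $\eta\to0$. Fix $z\in(z_\varepsilon,0)$, and take
\[
u=\big\lfloor2n(1-p)+2z\sqrt{np(1-p)}\big\rfloor,
\]
which is at least $n$ for large $n$. Let $g$ be the standard normal density. By the de Moivre--Laplace local limit theorem, the lower limit of the sum in \eqref{eq:finite} is at least
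\[
\int_{-\infty}^z\min\{g(t),g(2z-t)\}\,dt=\int_{-\infty}^zg(t)\,dt>\varepsilon,
\]
where the equality uses $z<0$. For large $n$, any $M\geq nd^{u-n}$ would then contradict \eqref{eq:finite}. Thus $\log_dM^*\leq u-n+\log_dn$, and letting $z\downarrow z_\varepsilon$ proves (b). $\square$

\end{document}
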